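\documentclass[a4paper, reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\alph*), font=\normalfont}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\qf}[1]{\langle#1\rangle}
\newcommand{\am}[3]{\bigl\langle\begin{smallmatrix}#1&#2\\#2&#3\end{smallmatrix}\bigr\rangle}

\title[Minimal ranks of $n$-universal lattices]{The rational field uniquely minimises the rank of $n$-universal quadratic lattices}
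\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$n$-universal lattice, totally real field, unimodular lattice, Kitaoka's Conjecture, mass formula}
\subjclass[2020]{11E12, 11E41, 11H56, 11R80}

\begin{document}

\begin{abstract}
We determine, for every $n\geq2$, the totally real number fields over which the minimal rank of an $n$-universal classical lattice is smallest: $\Q$ is the only one. In particular, no other field admits a $2$-universal lattice of rank five. The main tool in this case is a family of binary lattices of determinant $3$, indexed by the residues modulo $2$. For larger $n$ we construct and count indecomposable unimodular lattices.
\end{abstract}

\maketitle

\section{Introduction}

In 1930, Mordell \cite{Mo} found an analogue of the four-square theorem for forms: every positive definite classical binary quadratic form over $\Z$ is a sum of five squares of integral linear forms. Ko \cite{Ko} showed that $n+3$ squares suffice for forms in $n\leq5$ variables. For $n=6$ no number of squares is enough, and other lattices have to be used.

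Let $K$ be a totally real number field. A positive definite classical lattice over its ring of integers is \emph{$n$-universal} if it represents all such lattices of rank $n$. We write $u_K(n)$ for the least rank of an $n$-universal lattice. (Section~\ref{se:prelims} has the full definitions.) It is known that $u_\Q(n)=n+3$ for $n\leq5$, and Oh \cite{Oh} proved that $u_\Q(n)=13,15,16$ for $n=6,7,8$.

Over which fields is $u_K(n)$ as small as possible? For $n=1$, this is the subject of Kitaoka's conjecture, and $\Q$ is not the answer. Chan--Kim--Raghavan \cite{CKR} showed that the real quadratic fields with a universal classical ternary form are $\Q(\sqrt2)$, $\Q(\sqrt3)$ and $\Q(\sqrt5)$. Kramer--Kr\'asensk\'y \cite{KK} excluded all quartic fields, and Kala--Kominers--Oller--Yatsyna \cite{KKOY} recently excluded all the remaining fields.

Less is known for $n\geq2$. Sasaki \cite{Sa} proved that $u_K(2)\geq6$ for every real quadratic field, with equality exactly for $\Q(\sqrt2)$ and $\Q(\sqrt5)$. Park--Visser--Yatsyna--Yoon \cite{PVYY} found the asymptotics of $\log u_K(n)$ for fixed $K$. They also proved that for fixed $n\geq3$, only finitely many fields have $u_K(n)$ below a given bound. These results do not identify the minimising fields for any given $n\geq2$. We do so for all of them.

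\begin{theorem}\label{th:main}
Let $K\neq\Q$ be a totally real number field. Then $u_K(n)>u_\Q(n)$ for every $n\geq2$.
\end{theorem}

By Sasaki's two examples, the difference can be equal to $1$. The heart of the theorem is the case $n=2$, which shows that the Mordell--Ko rank $n+3$ is never attained outside $\Q$.

\begin{theorem}\label{th:quinary}
No totally real number field $K\neq\Q$ admits a $2$-universal classical lattice of rank at most $5$. Consequently, $u_K(n)\geq n+4$ for every $n\geq2$.
\end{theorem}

We prove this in Section~\ref{se:quinary}. The binary lattices
\[
M_t=\am{4}{2t+1}{t^2+t+1}
\]
have determinant $3$ for every algebraic integer $t$. Under suitable conditions on $K$ and on $t$ modulo $2$, a copy of $M_t$ is orthogonal to every vector of length one. It is then forced into a ternary lattice together with the root lattice $A_2$, and we show that the two do not fit. We do this by listing the few values that certain small Gram determinants can take. Arguments with small Gram entries are used for universal ternary forms in \cite{CKR,KK,KKOY}.

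For larger $n$ we use the fact that an $n$-universal lattice splits off every unimodular lattice of rank at most $n$. Section~\ref{se:codes} builds such lattices from self-dual codes and settles $6\leq n\leq14$. Section~\ref{se:mass} settles $n\geq15$ by the mass formula. The mass formula is also the method of \cite{PVYY}; here we need estimates that hold for all fields, starting from a small $n$.

\section{Preliminaries}\label{se:prelims}

\subsection{Algebraic integers}
Throughout, $K\subset\mathbb R$ is a totally real field of degree $d\geq2$, with ring of integers $\co$, discriminant $\Delta$ and root discriminant $\rho=\Delta^{1/d}$. By Minkowski's bound, $\rho>2.7$ unless $K=\Q(\sqrt5)$. In particular, always $\rho\geq\sqrt5$.

We write $\alpha\succeq\beta$ if $\alpha-\beta$ is zero or totally positive, and $\nu(\alpha)=|\mathrm N_{K/\Q}(\alpha)|^{1/d}$. For $\alpha,\beta\succeq0$, H\"older's inequality gives
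\begin{equation}\label{eq:nu}
\nu(\alpha+\beta)\geq\nu(\alpha)+\nu(\beta).
\end{equation}
A totally positive $\alpha\in\co$ is \emph{indecomposable} if it is not a sum of two totally positive elements of $\co$. By \eqref{eq:nu}, this holds whenever $\nu(\alpha)<2$. An indecomposable never lies in $2\co$. We put $\varphi=(1+\sqrt5)/2$.

\begin{lemma}\label{le:small}
Let $x\in\co$.
\begin{enumerate}
\item If $0\preceq x\preceq3$, then $x\in\{0,1,2,3,\varphi^2,\varphi^{-2}\}$. In particular, $2=1+1$ is the only decomposition of $2$.
\item If $x^2\preceq4$ and $x\notin\{0,\pm1,\pm2,\pm\sqrt2\}$, then $K$ contains $2\cos(\pi/m)$, where $m\in\{6,8,9\}$ or $m\geq5$ is a prime.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts follow from Kronecker's theorem. In (a), the largest conjugate of $x$ is $2+2\cos(2\pi/k)$ for some $k$, so $2\leq k\leq6$. In (b), $\Q(x)=\Q(\cos(\pi/M))$ for some $M\geq5$, and $M$ has a divisor $m$ of the stated kind.
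\end{proof}

\subsection{Signatures and units}
Let $\U_K^+$ be the group of totally positive units and $\U_K^2$ the group of squares of units. If $\U_K^+=\U_K^2$, then $K$ has units of all signatures. Moreover, $\U_F^+=\U_F^2$ then holds for every subfield $F$, by \cite[Thm.~2.1]{EMP}. Part (b) below is a simple form of the descent in \cite[Lemma~3.5]{KK}.

\begin{lemma}\label{le:units}
Assume that $\U_K^+=\U_K^2$.
\begin{enumerate}
\item If $m\geq3$ is odd, then $2\sin(\pi/m)\notin K$. In particular, $\sqrt3\notin K$.
\item If $\gamma\in\co$ satisfies $1<\nu(\gamma)<2$, then there is a nonsquare indecomposable $\alpha$ with $\nu(\alpha)\leq\nu(\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The number $2\sin(\pi/m)$ generates $F=\Q(\zeta_{4m})^+$. As $4m$ is not a prime power, $|1-\zeta_{4m}|^2$ is a totally positive unit of $F$. Its square root generates the larger field $\Q(\zeta_{8m})^+$. Hence $\U_F^+\neq\U_F^2$, and $F\not\subset K$.

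(b) Take a nonzero nonunit $\alpha$ with $\nu(\alpha)$ minimal, and make it totally positive by a unit. It is not a square by minimality, and it is indecomposable as $\nu(\alpha)<2$.
\end{proof}

\subsection{Quadratic lattices}
We follow \cite{OM}. The quadratic map is $Q$ and the bilinear form is $B$, with $B(v,v)=Q(v)$.

\begin{convention}
A \emph{lattice} is a totally positive definite $\co$-lattice $L$, not necessarily free, which is \emph{classical}, i.e., $B(L,L)\subset\co$.
\end{convention}

A lattice \emph{represents} $J$ if it contains a submodule isometric to $J$. It is \emph{even} if $Q(L)\subset2\co$, and \emph{unimodular} if it equals its dual. A \emph{root} is a vector with $Q(v)=2$. We write $\qf G$ for the free lattice with Gram matrix $G$, and $I_k=\qf{1,\dots,1}$. If $c=2\cos(\pi/m)\in K$, we put
\[
R_m=\am2c2,\qquad \det R_m=4\sin^2(\pi/m).
\]
Thus $R_3=A_2$.

A unimodular submodule of a lattice is an orthogonal summand \cite[82:15]{OM}. Every lattice is uniquely an orthogonal sum of orthogonally indecomposable \emph{components} \cite[105:1]{OM}. These two facts give the following lemma.

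\begin{lemma}\label{le:split}
Let $L$ be $n$-universal. If $J$ is an indecomposable unimodular lattice of rank $i\leq n$, then at least $\lfloor n/i\rfloor$ components of $L$ are isometric to $J$. If $n\geq2$, then $L=I_{n-2}\perp L'$ with $L'$ $2$-universal.
\end{lemma}

\subsection{Some useful results}
We use two theorems on fields of small degree.
\begin{itemize}
\item Siegel \cite{Si45}: if $K\neq\Q,\Q(\sqrt5)$, then some totally positive integer of $K$ is not a sum of integral squares. Hence $K$ contains a nonsquare indecomposable.
\item Sasaki \cite{Sa}: if $d=2$, then $u_K(2)\geq6$.
\end{itemize}

We also need upper bounds for $u_\Q(n)$. Every $\Z$-lattice of rank $n$ is represented by some odd unimodular lattice of rank $N$, for each $N\geq n+3$ \cite{CS5}. These lattices form the genus of $I_N$. Denoting its class number by $h_N$, we get
\begin{equation}\label{eq:upper}
u_\Q(n)\leq Nh_N\qquad(N\geq n+3).
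\end{equation}
For small $n$ it is better to take each indecomposable lattice only as often as it occurs in a single class of the genus of $I_{n+3}$. The indecomposable unimodular $\Z$-lattices of rank at most $18$ have ranks $1$, $8$, $12$, $14$, $15$, $16$, $16$, $17$, $18$, $18$, $18$, $18$, and one of the two of rank $16$ is even \cite[Ch.~16]{SPLAG}. With Oh's values for $n=6,7$, this gives the following bounds.
\begin{equation}\label{eq:table}
\begin{array}{c|cccccccccc}
n&6&7&8&9&10&11&12&13&14&15\\\hline
u_\Q(n)\leq&13&15&19&32&33&48&64&81&123&196
\end{array}
\end{equation}

\section{Quinary lattices}\label{se:quinary}

In this section we prove Theorem~\ref{th:quinary}. By Sasaki's theorem, we may assume $d\geq3$. Suppose that $L$ is a $2$-universal lattice of rank $5$; a smaller rank can be raised by adding copies of $I_1$. Write
\[
L=I_k\perp T,\qquad k\geq2,
\]
where $T$ does not represent $1$.

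\subsection{Lattices represented by $T$}

\begin{lemma}\label{le:pure}
The lattice $T$ represents:
\begin{enumerate}
\item $\qf{\alpha,\alpha}$, for every nonsquare indecomposable $\alpha$;
\item $R_m$, whenever $m\geq5$ is odd and $2\cos(\pi/m)\in K$;
\item $A_2$, if $k=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\alpha=x_1^2+\dots+x_k^2+Q(v)$ with $v\in T$, then only one summand is nonzero, and it is the last one. This gives (a).

By Lemma~\ref{le:small}(a), a root of $L$ lies in $T$ or has the form $\pm e_i\pm e_j$ or $\pm\sqrt2e_i$ in $I_k$. Inner products of roots of $I_k$ lie in $\{0,\pm1,\pm2,\pm\sqrt2\}$, and $\pm1$ does not occur for $k=2$. This gives (b) and (c).
\end{proof}

By (a) and Siegel's theorem, $\rank T\geq2$. So $k=2$ or $k=3$.

We now turn to the lattices $M_t$. Let $v,w$ be the basis of $M_t$ with $Q(v)=4$, $B(v,w)=2t+1$ and $Q(w)=t^2+t+1$. Put
\begin{equation}\label{eq:vi}
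v_1=v,\qquad v_2=2w-tv,\qquad v_3=v_1-v_2.
\end{equation}
Then $Q(v_i)=4$, $B(v_1,v_2)=2$, and $B(v_i,v_j)=\pm2$ for all $i\neq j$. Let $\mathfrak c=\sqrt2\co$ if $\sqrt2\in K$, and $\mathfrak c=2\co$ otherwise. As $d\geq3$, we have $|\co/\mathfrak c|\geq4$.

\begin{lemma}\label{le:Mt}
Assume that every $x\in\co$ with $x^2\preceq4$ lies in $\{0,\pm1,\pm2,\pm\sqrt2\}$. If $t\not\equiv0,1\pmod{\mathfrak c}$, then $T$ represents $M_t$.
\end{lemma}
\begin{proof}
Fix a copy of $M_t$ in $L$. Let $e\in L$ satisfy $Q(e)=1$, and put $x_i=B(e,v_i)$. We show that $x_1=x_2=0$.

By the Cauchy--Schwarz inequality, $x_i^2\preceq4$. On the projection of $e$ to $KM_t$, the map $Q$ takes the value $(x_1^2+x_2^2+x_3^2)/6$, so $x_1^2+x_2^2+x_3^2\preceq6$. The triple $(x_1,-x_2,-x_3)$ has sum zero. If it is nonzero, then up to order and a common sign it is
\[
(1,-1,0),\qquad(1,1,-2)\qquad\text{or}\qquad(\sqrt2,-\sqrt2,0).
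\]
Hence $(x_1,x_2)$ is congruent modulo $2$ to $(u,0)$, $(u,u)$ or $(0,u)$, with $u\in\{1,\sqrt2\}$. But $tx_1+x_2=2B(e,w)\in2\co$. This excludes $(0,u)$, and in the other two cases it gives $t\equiv0$ or $1\pmod{\mathfrak c}$.
\end{proof}

\subsection{Unary unimodular lattices}

\begin{lemma}\label{le:unary}
Every unary unimodular lattice over $K$ is isometric to $I_1$. In particular, $\U_K^+=\U_K^2$.
\end{lemma}
\begin{proof}
Let $E\not\simeq I_1$ be unary and unimodular. By Lemma~\ref{le:split}, $L\simeq I_2\perp E\perp E\perp E'$ with $E'$ unary.

Suppose that $E'\not\simeq I_1$. Then $k=2$, and each root of $T=E\perp E\perp E'$ lies in one of the three summands, because $T$ does not represent $1$. So $T$ does not represent $A_2$, contrary to Lemma~\ref{le:pure}(c).

Hence $E'\simeq I_1$. As $E\otimes E\simeq I_1$, tensoring with $E$ permutes the classes of binary lattices. So $L\otimes E\simeq I_2\perp E\perp E\perp E$ is also $2$-universal. We have just seen that this is impossible.
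\end{proof}

Lemma~\ref{le:units} is therefore available from now on.

\subsection{When $T$ is binary}

\begin{proposition}\label{pr:k3}
We have $k\neq3$.
\end{proposition}
\begin{proof}
Let $k=3$. The binary lattice $T$ represents some $\qf{\alpha,\alpha}$. So every free binary lattice represented by $T$ has square determinant. By Lemmas~\ref{le:pure}(b) and~\ref{le:units}(a), $K$ contains no $2\cos(\pi/m)$ with odd $m\geq5$. It does not contain $2\cos(\pi/6)=\sqrt3$ either.

Suppose that $2\cos(\pi/8)\in K$. Then $\sqrt2\in K$, and Lemma~\ref{le:units}(b) gives a nonsquare indecomposable $\alpha$ with $\nu(\alpha)\leq2^{1/4}$. Assume that $2\alpha=x^2+\beta$ with $0\neq x\in\co$ and $\beta\succeq0$. As $\alpha$ is not a square, both $\beta$ and $x^2-\alpha$ are nonzero. Then
\[
\alpha^2=(x^2-\alpha)^2+x^2\beta
\]
and \eqref{eq:nu} give $\nu(\alpha)^2\geq2$, which is false. Thus every vector of $L$ with $Q=2\alpha$ lies in $T$. So $T$ represents $\am{2\alpha}{\alpha}{2\alpha}$, whose determinant $3\alpha^2$ is not a square. Hence $2\cos(\pi/8)\notin K$.

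By Lemma~\ref{le:small}(b), the hypothesis of Lemma~\ref{le:Mt} holds. So $T$ represents some $M_t$, whose determinant $3$ is not a square. This is a contradiction.
\end{proof}

\subsection{When $T$ is ternary}
Now $k=2$. We fix roots $r_1,r_2\in T$ spanning a copy of $A_2$, and put $P=Kr_1+Kr_2$.

\begin{lemma}\label{le:unram}
The prime $2$ is unramified in $K$.
\end{lemma}
\begin{proof}
Suppose that $\ip^2\mid2$ for a prime $\ip$. We construct a unimodular lattice $J\not\simeq I_2$ on a binary space of square determinant.

If $\sqrt2\in K$, take $J=\am{2+\sqrt2}{1}{2-\sqrt2}$. The elements $2\pm\sqrt2$ are indecomposable, so vectors of $I_2$ representing them are multiples of basis vectors. Their inner product is then $0$ or $\pm\sqrt2$, and so $J\not\simeq I_2$.

If $\sqrt2\notin K$, take $J=\ip^{-1}(e_1+e_2)\oplus\ip e_1\subset KI_2$. It is classical and has volume $\co$. The root $e_1+e_2$ lies in $\ip J$, whereas no root of $I_2$ lies in $\ip I_2$. Again $J\not\simeq I_2$.

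By Lemma~\ref{le:unary}, $J$ is indecomposable. So $T=J\perp J'$ with $J'$ unary. Each of $r_1,r_2$ lies in one summand. They are independent and not orthogonal, so both lie in $J$. Then $3$ is a square, contrary to Lemma~\ref{le:units}(a).
\end{proof}

\begin{lemma}\label{le:nocos}
Every $x\in\co$ with $x^2\preceq4$ is rational. In particular, $\sqrt5\notin K$.
\end{lemma}
\begin{proof}
We know that $\sqrt2,\sqrt3\notin K$. By Lemma~\ref{le:small}(b), it remains to exclude $c=2\cos(\pi/m)\in K$, where $m=9$ or $m\geq5$ is prime. In that case $T$ contains a copy of $R_m$; let $P'$ be its plane.

Suppose that $P'\neq P$. The reflections in the four chosen roots preserve $T$, so they generate a finite reflection group of rank $3$. It contains rotations of orders $3$ and $m$ about different axes, so it is of type $H_3$. All reflections of this group are conjugate. Hence $T$ contains a system of simple roots of type $H_3$, with Gram determinant $2\varphi^{-2}$. The ideal $2\co$ is squarefree, so these roots generate $T$. Then $T$ is even and represents no indecomposable, contrary to Lemma~\ref{le:pure}(a).

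So $P'=P$. The lattice $T_0=T\cap P$ agrees with $A_2$ at the dyadic primes, so it is even. We find a nonsquare indecomposable $\alpha$ such that every $v\in T$ with $Q(v)=\alpha$ is orthogonal to $P$. As $P^\perp$ is a line, this contradicts Lemma~\ref{le:pure}(a).

If $m$ is prime, the volume of $T_0$ divides both $3$ and $\delta=\det R_m$, and $\delta\mid m$. So $T_0$ is an even unimodular summand of $T$, and any nonsquare indecomposable will do.

If $m=9$, then $\nu(\delta)=3^{1/3}$. By Lemma~\ref{le:units}(b), we may choose $\alpha$ with $\nu(\alpha)\leq3^{1/3}$. Let $Q(v)=\alpha$, and let $x,y$ be the inner products of $v$ with the basis of $R_9$. Put $z=x^2-cxy+y^2\succeq0$. The Gram determinant of these three vectors is $\gamma=\delta\alpha-2z\succeq0$. It is nonzero, since $v\notin T_0$. If $z\neq0$, then \eqref{eq:nu} gives $3^{2/3}\geq\nu(2z+\gamma)\geq3$. So $z=0$, and $v\perp P$.
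\end{proof}

\begin{proposition}\label{pr:k2}
We have $k\neq2$.
\end{proposition}
\begin{proof}
Choose $t\not\equiv0,1\pmod2$ such that $t^2+t+1$ is coprime to $2$. This is possible because $\co/2\co$ is a product of fields. If there are several factors, take a nontrivial idempotent. If there is only one, it has at least $8$ elements. By Lemmas~\ref{le:Mt} and~\ref{le:nocos}, we may assume that $M_t\subset T$. We use the vectors $w,v_1,v_2,v_3$ from \eqref{eq:vi}.

For $v\in T$, let $v^\perp$ be its projection to the line $P^\perp$, and let $H(v)$ be the Gram determinant of $r_1,r_2,v$. With $x=B(v,r_1)$ and $y=B(v,r_2)$, we have
\[
H(v)=3Q(v^\perp)=3Q(v)-2(x^2-xy+y^2)\equiv Q(v)\pmod2.
\]
So $H(w)$ is coprime to $2$, while $H(v_i)\in2\co$. The product $H(w)H(v_i)=\bigl(3B(w^\perp,v_i^\perp)\bigr)^2$ is a square, and $2$ is unramified. Therefore $H(v_i)\in4\co$. Also $0\preceq H(v_i)\preceq12$. As $\sqrt5\notin K$, Lemma~\ref{le:small}(a) gives
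\[
H(v_i)/4\in\{0,1,2,3\}.
\]

The vectors $v_1^\perp=v_2^\perp+v_3^\perp$ lie on a line, so one of the numbers $\sqrt{H(v_i)}$ is the sum of the other two. Since $\sqrt3<1+1$, one of them vanishes. Say $H(v_a)=0$, so that $v_a\in P$. The other two values are then both equal to $4j$, for some $j\in\{0,1,2,3\}$.

Let $b\neq a$. The projections of $v_a$ and $v_b$ to $P$ have Gram determinant
\[
4\Bigl(4-\frac{4j}3\Bigr)-4=3\cdot\frac49\,(9-4j).
\]
As $P$ has determinant $3$, the number $9-4j$ is a square in $K$. Hence $j\in\{0,2\}$.

Finally, $2w^\perp=tv_1^\perp+v_2^\perp=s\,v_b^\perp$ for some $s\in\co$. So $H(w)=s^2j\in2\co$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quinary}]
Propositions~\ref{pr:k3} and~\ref{pr:k2} show that $L$ does not exist, so $u_K(2)\geq6$. Lemma~\ref{le:split} then gives $u_K(n)\geq n+4$.
\end{proof}

This proves Theorem~\ref{th:main} for $2\leq n\leq5$.

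\section{Unimodular lattices from codes}\label{se:codes}

Let $S=\co/2\co$; it has $2^d\geq4$ elements. To a self-dual code $C\subset S^m$ we attach, by the usual Construction~A, the unimodular lattice
\[
\Lambda(C)=\{x\in\co^m: x\bmod2\in C\},\qquad Q(x)=\tfrac12\sum x_i^2.
\]
It contains the orthogonal roots $2e_1,\dots,2e_m$. A word is \emph{binary} if all its entries are $0$ or $1$.

We use two kinds of codes. The \emph{first kind} consists of the extensions to $S$ of the indecomposable binary self-dual codes of minimum weight $4$ and lengths $8$, $12$, $14$ \cite{Pl}. These extensions still have minimum weight $4$.

For the \emph{second kind}, fix $t\in S\setminus\{0,1\}$, taking the unit $t=1+\sqrt2$ if $\sqrt2\in K$. Given $a=(a_1,\dots,a_k)\in S^k$ with $a_1=1$ and $\sum a_i=0$, and given $s\in S$, put
\[
C(a;s)=\Bigl\{(x_1+\lambda a_1,x_1,\dots,x_k+\lambda a_k,x_k):\ \lambda,x_i\in S,\ \sum a_ix_i=\lambda s\Bigr\}.
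\]
We call the $k$ consecutive pairs of coordinates \emph{blocks}. The inner product of two words is $2\lambda\lambda's+\lambda\lambda'(\sum a_i)^2=0$. The code is a free direct summand of rank $k$, so it is self-dual. We take the following seven codes, where $1^j$ stands for $j$ ones:
\begin{gather*}
C(1^2;t),\quad C(1^4;t),\quad C(1^6;t),\quad C(1^4,t,t;0),\\
C(1,t,1+t;0),\quad C(1^3,t,1+t;0),\quad C(1^5,t,1+t;0).
\end{gather*}
In each of them all $a_i$ are nonzero. Also, \emph{every binary word has $\lambda=0$}. Indeed, a binary word has $\lambda\in\{0,1\}$, and $\lambda=1$ would force $a_1,\dots,a_k,s\in\{0,1\}$.

\begin{proposition}\label{pr:codes}
These ten codes give pairwise non-isometric indecomposable unimodular lattices, of ranks $4,6,8,8,10,12,12,12,14,14$.
\end{proposition}
\begin{proof}
\emph{No lattice represents $1$.} A vector with $Q(x)=1$ has the form $\pm e_i\pm e_j$ or $\pm\sqrt2e_i$. It gives a binary word of weight $2$ or a word of weight $1$. Neither exists for the first kind. For the second kind, a binary word of weight $2$ has $\lambda=0$, which forces some $a_i=0$. A word of weight $1$ has $\lambda\neq0$ and $\lambda a_i=0$ for all $i>1$, which contradicts $\sum a_i=0$.

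\emph{The lattices are indecomposable.} By the first step, each root $2e_i$ lies in one component. So a splitting of $\Lambda(C)$ gives a proper subset $X\ni1$ of the coordinates such that $C$ is stable under the projection to $X$. For the first kind, this would split the binary code. For the second kind, project the all-one word. The result is binary, so $X$ is a union of blocks. Now project a word with $\lambda=1$. The result still has $\lambda=1$, so $a_i=0$ on every block outside $X$. This is false.

\emph{The two kinds are not isometric.} A root satisfies $\sum x_i^2=4$. If $x\equiv0\pmod2$, then $x=\pm2e_i$. If $x\bmod2$ has weight at least $4$, then comparing traces shows that $x$ has four entries $\pm1$ and is otherwise zero. So for the first kind, all roots lie in $\Z^m$. Such a lattice is therefore generated by vectors whose inner products with all roots lie in $\Z$. If a lattice $\Lambda(C)$ has this property, then $C$ is generated by binary words, since $B(x,2e_i)=x_i$. This fails for the second kind.

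\emph{The remaining pair.} We must distinguish $C(1^6;t)$ from $C(1^4,t,t;0)$. In both, a nonzero word of weight less than $4$ has $\lambda=0$ and is supported on one block, with $a_i$ a zero divisor. If there is such a word, then $\sqrt2\notin K$ by the choice of $t$. A root reducing to it would have just two nonzero entries, $y+z$ and $y-z$, with $y,z\in\co$ and $y^2+z^2=2$. Then $y,z=\pm1$, and the word would be zero. So the number of roots is $24+16W$, where $W$ counts the binary words of weight $4$. For the two codes, $W=15$ and $W=7$.
\end{proof}

Apply Lemma~\ref{le:split} to these ten lattices and to $I_1$. We obtain:
\[
\begin{array}{c|cccccccccc}
n&6&7&8&9&10&11&12&13&14&15\\\hline
u_K(n)\geq&16&17&38&39&50&51&98&99&128&129
\end{array}
\]
Comparison with \eqref{eq:table} proves Theorem~\ref{th:main} for $6\leq n\leq14$.

\section{Unimodular lattices from the mass formula}\label{se:mass}

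\subsection{Even unimodular lattices}
Put
\[
q_0=\frac1{2\pi},\qquad q_j=\frac{j\,(2j-1)!}{(2\pi)^{2j+1}}\quad(j\geq1),\qquad c_k=q_0q_1\cdots q_{k-1}.
\]
For $j\geq1$ we have $q_{j+1}/q_j=(j+1)(2j+1)/(2\pi^2)$, so $q_j$ increases for $j\geq3$. Numerically,
\[
c_8\approx1.361\cdot10^{-18},\quad c_{12}\approx4.357\cdot10^{-15},\quad c_{15}\approx0.925,\quad c_{17}\approx1.33\cdot10^{16}.
\]

An even unimodular lattice has even rank $2k$. Its genus is determined by the determinant $D$ of its space. The extension $K(\sqrt{(-1)^kD})/K$ is unramified at all finite places; let $\chi$ be its character. By Siegel's mass formula \cite{Si37,GHY}, the genus has mass
\begin{equation}\label{eq:mass}
\sum_\Lambda\frac1{|\Aut\Lambda|}=P_k\,L(k,\chi)\prod_{j=1}^{k-1}\zeta_K(2j),\qquad P_k=\bigl(c_k\,\rho^{k(2k-1)/2}\bigr)^d.
\end{equation}
A genus with trivial $\chi$ has mass at least $P_k$. Such a genus exists if $4\mid k$, by taking sums of copies of $E_8$. It also exists if $k$ and $d$ are even. For this, take copies of a maximal order, with twice the reduced norm, in the totally definite quaternion algebra unramified at all finite places.

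\begin{proposition}\label{pr:indec}
Let $k\geq8$, and assume that $4\mid k$ or that $k$ and $d$ are even. Put $b_k=c_k5^{k(2k-1)/4}$. Then there are at least $b_k^{\,d}$ classes of indecomposable unimodular lattices of rank $2k$. In particular, $u_K(n)\geq b_k^{\,d}$ for $n\geq2k$.
\end{proposition}
\begin{proof}
Let $\mu_a$ be the total mass of all even unimodular lattices of rank $2a$.

In a number field $F$, every ideal class contains an ideal of norm at most $|\Delta_F|^{1/2}$. So $h(F)\leq|\Delta_F|\,\zeta(2)^{[F:\Q]}$. The number of genera in each rank is therefore at most $h^+(K)\leq(2\zeta(2)\rho)^d$.

For $a\geq2$, the zeta factors in \eqref{eq:mass} have product at most $3^d$. For $a=1$, the field $F=K(\sqrt{-D})$ is CM with $|\Delta_F|=\Delta^2$. The class number formula then shows that \eqref{eq:mass} is at most $h(F)\leq(\zeta(2)\rho)^{2d}$. Hence
\[
\mu_1\leq(56\rho^{5/2})^dP_1,\qquad\mu_a\leq(10\rho)^dP_a\quad(a\geq2).
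\]

Let $a+b=k$ with $1\leq a\leq b$. The quotient $c_ac_b/c_k=\prod_{j<a}q_j/q_{b+j}$ decreases as $b$ grows. For $k=8$ and $a=1,2,3,4$, it is less than $3.5$, $1.4$, $0.6$, $0.4$. The factors with $j\geq4$ are less than $1$. So the quotient is always less than $4$, and $P_aP_b\leq(4\rho^{-2ab})^dP_k$.

The decomposable even unimodular lattices of rank $2k$ thus have mass at most
\[
\sum_{1\leq a\leq k/2}\mu_a\mu_{k-a}\leq\Bigl(\bigl(2240\,\rho^{-21/2}\bigr)^d+k\bigl(400\cdot5^{5-2k}\bigr)^d\Bigr)P_k<\tfrac12P_k.
\]
Here we used $2240\cdot5^{-21/4}<0.48$ and $d\geq2$. So the indecomposable ones have mass at least $P_k/2$. Each has at least two automorphisms, so there are at least $P_k\geq b_k^{\,d}$ classes. The last claim follows from Lemma~\ref{le:split}.
\end{proof}

\subsection{The case $n=15$}
We pass from rank $16$ to rank $15$ by Kneser's neighbour construction at vectors with $Q(v)=4$. Over $\Z$, this correspondence is described in \cite[Chs.~16--17]{SPLAG}.

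\begin{lemma}\label{le:15}
There are more than $10^9$ classes of unimodular lattices of rank $15$ over $K$.
\end{lemma}
\begin{proof}
Let $\Lambda$ run over the genus of $(E_8\perp E_8)\otimes\co$. Let $\ia$ be an ideal with $\ia^2\mid2$. By Siegel's theorem \cite{Si37}, the weighted average number of $v\in\ia\Lambda$ with $Q(v)=4$ is $2^d\sigma_7(2\ia^{-2})/\zeta_K(-7)$. The functional equation gives $0<\zeta_K(-7)\leq(\rho^{15/2}/240)^d$.

By M\"obius inversion over $\ia$, the average number of \emph{primitive} $v$ with $Q(v)=4$ is at least $2^{8d}/\zeta_K(-7)$. So the pairs $(\Lambda,v)$ with $v$ primitive and $Q(v)=4$ have total mass at least
\begin{equation}\label{eq:pairs}
\bigl(256\cdot240\,c_8\,\rho^{105/2}\bigr)^d>\bigl(8.3\cdot10^{-14}\rho^{105/2}\bigr)^d.
\end{equation}

Given such a pair, put $e=v/2$, $\Lambda_v=\{x\in\Lambda:B(x,v)\in2\co\}$ and $M=\Lambda_v+\co e$. The lattice $M$ is classical and has the same volume as $\Lambda$. So $M=\co e\perp M'$ with $M'$ unimodular of rank $15$.

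We bound the number $f$ of lattices $\Lambda$ that lead to a given pair $(M,e)$. The lattice $\Lambda_v$ is the kernel of a homomorphism $M\to S$ sending $e$ to $1$, which leaves at most $2^{15d}$ choices. If $2$ is unramified, then $\Lambda_v=\{x\in M:Q(x)\in2\co\}$, so there is at most one choice. Next, $\Lambda/\Lambda_v\simeq S$ is a complement to $M/\Lambda_v\simeq S$ in $\Lambda_v^\#/\Lambda_v$, where $\Lambda_v^\#$ is the dual. This leaves at most $2^d$ choices. Thus $f\leq2^{16d}$ in general, and $f\leq2^d$ for $K=\Q(\sqrt5)$.

The mass of the lattices $M'$ is at least \eqref{eq:pairs} divided by this bound for $f$. For $K=\Q(\sqrt5)$, that is more than $(9\cdot10^4)^2$. For the other fields we have $\rho>2.7$, and it is more than $(5\cdot10^4)^d$.
\end{proof}

\begin{proposition}\label{pr:15}
We have $u_K(15)>196\geq u_\Q(15)$.
\end{proposition}
\begin{proof}
Suppose that a $15$-universal lattice has rank at most $196$. A unimodular lattice of rank $15$ is determined by the multiplicities of its components other than $I_1$. An indecomposable lattice of rank $i$ has multiplicity between $0$ and $a=\lfloor15/i\rfloor$, and it uses up rank at least $ai$ in Lemma~\ref{le:split}.

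The ten lattices of Proposition~\ref{pr:codes} allow $4\cdot3\cdot2^8=3072$ choices of multiplicities. Together with $I_1$, they use up rank $129$. So the sum of $ai$ over all other indecomposable unimodular lattices of rank at most $15$ is at most $67$. For each $i$ we have $a+1\leq16^{ai/15}$. Hence there are at most $3072\cdot16^{67/15}<8\cdot10^8$ classes of rank $15$, contrary to Lemma~\ref{le:15}.
\end{proof}

\subsection{The case $n\geq16$}
By Minkowski's theorem (see \cite{Se}), the order of a finite subgroup of $\mathrm{GL}_N(\Z)$ divides
\[
\mathcal M(N)=\prod_pp^{\sum_{i\geq0}\lfloor N/(p^i(p-1))\rfloor}.
\]
The mass of the genus of $I_{2j}$ over $\Z$ is $4^{j-1}c_j\lambda_j\prod_{i<j}\zeta(2i)$ \cite[Ch.~16]{SPLAG}. Here $\lambda_j=L(j,\chi_{-4})$ for odd $j$, and $\lambda_j=(1-2^{-j})(1\pm2^{1-j})\zeta(j)$ for even $j$. For $j\geq15$, this mass is less than $4^jc_j$. So \eqref{eq:upper} gives
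\begin{equation}\label{eq:F}
u_\Q(n)\leq F_j:=2j\,\mathcal M(2j)\,4^jc_j\qquad(j\geq15,\ 2j\geq n+3).
\end{equation}

\begin{lemma}\label{le:compare}
For all $k\geq12$, we have $b_k^2>F_{k+3}$ and $b_k^3>F_{k+5}$.
\end{lemma}
\begin{proof}
We have $b_{12}>7\cdot10^{33}$, $\mathcal M(30)<8\cdot10^{48}$ and $\mathcal M(34)<6\cdot10^{54}$. Thus $F_{15}<10^{60}$ and $F_{17}<10^{83}$, which settles $k=12$.

The $2$-part of $\mathcal M(2j)/\mathcal M(2j-2)$ is at most $8j$, and its odd part divides $4^j-1$. Hence $F_{j+1}/F_j\leq8^jq_j$ for $j\geq15$. On the other hand, $b_{k+1}/b_k>5^kq_k$.

For $k=12$ we have $q_{k+3}\leq3q_k^2$ and $q_{k+5}\leq q_k^3$, since $q_{12}\approx3445$, $q_{15}\approx2.39\cdot10^7$ and $q_{17}\approx1.71\cdot10^{10}$. Both inequalities persist for larger $k$, by the formula for $q_{j+1}/q_j$. Therefore
\[
(5^kq_k)^2>8^{k+3}q_{k+3}\qquad\text{and}\qquad(5^kq_k)^3>8^{k+5}q_{k+5}
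\]
for all $k\geq12$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Sections~\ref{se:quinary} and~\ref{se:codes} and Proposition~\ref{pr:15} cover $n\leq15$.

Let $16\leq n\leq23$. Chenevier \cite{Ch} showed that $h_{26}=2566$, so $u_\Q(n)\leq66\,716$ by \eqref{eq:upper}. As $b_8>1200$, Proposition~\ref{pr:indec} gives $u_K(n)>10^6$.

Let $n\geq24$. If $d=2$, take $k=2\lfloor n/4\rfloor$. Then $2(k+3)\geq n+3$, and Proposition~\ref{pr:indec}, Lemma~\ref{le:compare} and \eqref{eq:F} give
\[
u_K(n)\geq b_k^2>F_{k+3}\geq u_\Q(n).
\]
If $d\geq3$, take $k=4\lfloor n/8\rfloor$. Then $2(k+5)\geq n+3$, and in the same way $u_K(n)\geq b_k^3>F_{k+5}\geq u_\Q(n)$.
\end{proof}

\section{Notes on senary lattices}

Theorem~\ref{th:quinary} shows that Sasaki's lattices over $\Q(\sqrt2)$ and $\Q(\sqrt5)$ have the least possible rank outside $\Q$. It is natural to expect that no further field attains this rank.

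\begin{conjecture}
If $K\neq\Q$ admits a $2$-universal classical lattice of rank $6$, then $K=\Q(\sqrt2)$ or $K=\Q(\sqrt5)$.
\end{conjecture}

We have not proved this. Lemmas~\ref{le:pure} and~\ref{le:Mt} hold in every rank, but the proof of Proposition~\ref{pr:k2} needs $P^\perp$ to be a line. When it is a plane, that argument only gives $H(v_i)\in2\co$. The numbers $H(v_i)/2$ then range over an interval of length $6$, to which Kronecker's theorem does not apply.

\end{document}
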